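\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Baker-Akhiezer functions and the heat equation]{The Gaussian identity for Baker-Akhiezer functions via the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Gaussian integral identity of Feigin, Halln\"as and Veselov for rational Baker-Akhiezer functions. It consists of one integration by parts and one limit, both on a fixed contour. The same argument shows that the Baker-Akhiezer function of a real arrangement never vanishes at the origin, so that its expression by an integral of Macdonald-Mehta type holds unconditionally.
\end{abstract}

\maketitle

\section{Introduction}

In 1990 Chalykh and Veselov \cite{CV90} attached to certain arrangements of hyperplanes with multiplicities an analogue $\phi(x,\lambda)$ of the exponential $e^{(x,\lambda)}$, the rational Baker-Akhiezer function. In 2012 Feigin, Halln\"as and Veselov \cite[Theorem 2.1]{FHV13} proved that
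$$
\int_{i\xi+\mathbb{R}^n}\frac{\phi(-ix,\lambda)\phi(ix,\mu)}{A_m(x)^2}d\gamma(x) = e^{-(\lambda^2+\mu^2)/2}\phi(\lambda,\mu),
$$
where $A_m$ is the defining polynomial of the arrangement, $d\gamma$ is the Gaussian measure, and $\xi$ is any real vector with $A_m(\xi)\neq0$. A formula of the same shape for the Dunkl kernel is due to Dunkl \cite{Dun92}. Difference versions had been obtained by Etingof and Varchenko \cite{EV05} in type $A$ and by Chalykh and Etingof \cite{CE13} for general root systems.

The proof in \cite{FHV13} checks that the integral, multiplied by a Gaussian, satisfies the axioms that characterise $\phi$. A residue computation shows that the contour can be moved from one chamber to another. The integrand is then expanded by Berest's formula, and the terms are estimated chamber by chamber. Liouville's theorem turns the estimates into polynomiality, and the symmetry and uniqueness of $\phi$ complete the argument.

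In this paper we evaluate the integral directly. We give the Gaussian a variance $t$ and observe that the resulting integral $J(t)$ satisfies an equation $2J'=cJ$ with constant $c$. As $t\to0$ the Gaussian concentrates at one point of the contour, and this supplies the initial value. The contour never moves, so residues, chambers and polynomiality estimates are not needed. About $\phi$ we use only its general form and its second order eigenvalue equation.

The argument allows the second factor $\phi$ to be replaced by other eigenfunctions. The constant eigenfunction gives
$$
\phi(0,0)\int_{i\xi+\mathbb{R}^n}\frac{d\gamma(x)}{A_m(x)^2}=1,
$$
and hence $\phi(0,0)\neq0$. This non-vanishing was proved for Coxeter arrangements by Etingof and Ginzburg \cite{EG02}, for the two deformed series by Feigin and Veselov \cite{FV03}, and for the known planar examples in \cite{FHV13}. For a general arrangement it is imposed as a hypothesis in \cite{FHV13,FHV21}.

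The tools are classical. Our kernel is the Appell transform of an eigenfunction (see Widder \cite{Wid63}), and pairing it with a solution of the backward heat equation is the usual way to derive Green's representation formula. The kernel has the same form as R\"osler's heat kernel for Dunkl operators \cite{Ros98}. The relation of Baker-Akhiezer functions to Hadamard coefficients and terminating heat expansions is also known, see \cite{CFV99,BCE08}, and a close relative of Lemma \ref{heatLemma} below appears in \cite{FHV21} as an equation for the generating function of quasi-invariant Hermite polynomials. Our contribution is to use this kernel as an approximate identity on the shifted plane $i\xi+\mathbb{R}^n$, where it meets no singularities.

\section{Baker-Akhiezer functions and the Gaussian identity}

Let $(\cdot,\cdot)$ be the standard bilinear form on $\mathbb{C}^n$, and write $x^2=(x,x)$. Consider a finite set $\mathcal{A}\subset\mathbb{R}^n$ of pairwise non-collinear vectors with positive integer multiplicities $m_\alpha$. We put $\partial_\alpha=(\alpha,\nabla)$ and
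$$
|m|=\sum_{\alpha\in\mathcal{A}}m_\alpha,\qquad
A_m(x)=\prod_{\alpha\in\mathcal{A}}(\alpha,x)^{m_\alpha},\qquad
L=\Delta-\sum_{\alpha\in\mathcal{A}}\frac{2m_\alpha}{(\alpha,x)}\partial_\alpha .
$$
The operators $\nabla$, $\Delta$ and $L$ always act in $x$.

A Baker-Akhiezer function for $\mathcal{A}$ is a function $\phi(x,\lambda)=P(x,\lambda)e^{(x,\lambda)}$ such that
\begin{enumerate}
\item $P$ is a polynomial in $x$ with leading term $A_m(x)A_m(\lambda)$;
\item $\partial_\alpha^{2s-1}\phi$ vanishes on the hyperplane $(\alpha,x)=0$ for all $\alpha\in\mathcal{A}$ and $1\le s\le m_\alpha$.
\end{enumerate}
This is the definition of \cite{CV90}, normalised as in \cite{FHV13}. We assume that $\phi$ exists and quote two of its basic properties. First,
\begin{equation}\label{form}
\phi(x,\lambda)=e^{(x,\lambda)}\sum_{j=0}^{|m|}P_j(x,\lambda),\qquad P_{|m|}(x,\lambda)=A_m(x)A_m(\lambda),
\end{equation}
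where $P_j$ is a polynomial, homogeneous of degree $j$ in $x$ and of degree $j$ in $\lambda$ (see the proof of Theorem 2.3, together with Corollary 2.7, in \cite{CFV99}). In particular,
\begin{equation}\label{hom}
\phi(sx,\lambda)=\phi(x,s\lambda),\qquad s\in\mathbb{C}.
\end{equation}
Second,
\begin{equation}\label{eigen}
L\phi(x,\lambda)=\lambda^2\phi(x,\lambda)
\end{equation}
(see \cite{CV90}, and \cite[Theorem 2]{FV03} for the statement in this gauge). Both properties are part of the background assumed in \cite{FHV13}. Nothing else about $\phi$ will be used.

\subsection{The identity and a reproducing formula}
Let $d\gamma(x)=(2\pi)^{-n/2}e^{-x^2/2}dx$.

\begin{theorem}\label{mainThm}
Let $\xi\in\mathbb{R}^n$ satisfy $A_m(\xi)\neq0$. Then, for all $\lambda,\mu\in\mathbb{C}^n$,
\begin{equation}\label{identity}
\int_{i\xi+\mathbb{R}^n}\frac{\phi(-ix,\lambda)\phi(ix,\mu)}{A_m(x)^2}d\gamma(x) = e^{-(\lambda^2+\mu^2)/2}\phi(\lambda,\mu).
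\end{equation}
More generally, let $f(x)=p(x)e^{(x,w)}$, with $p$ a polynomial and $w\in\mathbb{C}^n$, satisfy $Lf=cf$ for some $c\in\mathbb{C}$. Then, for all $z\in\mathbb{C}^n$,
\begin{equation}\label{repr}
\int_{i\xi+\mathbb{R}^n}\frac{\phi(x,z)f(x)}{A_m(x)^2}d\gamma(x)=e^{(z^2+c)/2}f(z).
\end{equation}
\end{theorem}

By \eqref{hom} and \eqref{eigen}, the identity \eqref{identity} is the special case $z=-i\lambda$, $f(x)=\phi(x,i\mu)$, $c=-\mu^2$ of \eqref{repr}. Another special case is $z=0$, $f=1$, $c=0$. Since $\phi(x,0)=P_0=\phi(0,0)$ by \eqref{form}, it reads as follows.

\begin{corollary}\label{originCor}
We have $\phi(0,0)\neq0$ and, for $\xi$ as above,
$$
\int_{i\xi+\mathbb{R}^n}\frac{d\gamma(x)}{A_m(x)^2}=\frac{1}{\phi(0,0)}.
$$
\end{corollary}

\subsection{Proof of Theorem \ref{mainThm}}
At a point $x=i\xi+v$, $v\in\mathbb{R}^n$, of the contour we have
\begin{equation}\label{bounds}
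|A_m(x)|\ge|A_m(\xi)|>0,\qquad |e^{-x^2/2t}|=e^{(\xi^2-v^2)/2t}\quad(t>0).
\end{equation}
Every function that we integrate over the contour is the product of $e^{-x^2/2t}$, a polynomial, the exponential of a linear function and a negative power of $A_m$. By \eqref{bounds}, such a function and its derivatives have Gaussian decay in $v$, locally uniformly in the parameters $t>0$ and $z\in\mathbb{C}^n$. We may therefore differentiate under the integral sign and integrate by parts without boundary terms.

In particular, both sides of \eqref{repr} are entire in $z$. An entire function is determined by its restriction to $i\xi+\mathbb{R}^n$, so we may assume that \emph{$z$ lies on the contour}.

For $t>0$ we define
$$
K_t(x)=(2\pi t)^{-n/2}\,t^{|m|}e^{-(x^2+z^2)/2t}\phi(x,z/t),\qquad
J(t)=\int_{i\xi+\mathbb{R}^n}\frac{K_t(x)f(x)}{A_m(x)^2}dx .
$$
In this notation \eqref{repr} says that $J(1)=e^{c/2}f(z)$.

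\begin{lemma}\label{heatLemma}
The kernel satisfies the heat equation $2\partial_tK_t=LK_t$.
\end{lemma}

\begin{proof}
Write $K_t=gh$, where $h=\phi(x,z/t)=\phi(x/t,z)$. Differentiating the Gaussian factor $g$, we get
$$
\nabla g=-\frac{x}{t}\,g,\qquad
Lg=\Big(\frac{x^2}{t^2}+\frac{2|m|-n}{t}\Big)g=2\partial_tg-\frac{z^2}{t^2}\,g .
$$
Since $h$ is a function of $x/t$, we have $(x,\nabla h)=-t\partial_th$, while \eqref{eigen} gives $Lh=t^{-2}z^2h$. Hence
\[
L(gh)=hLg+gLh+2(\nabla g,\nabla h)=2h\,\partial_tg+2g\,\partial_th. \qedhere
\]
\end{proof}

The operator $L$ has the divergence form $Lu=A_m^2\operatorname{div}(A_m^{-2}\nabla u)$. By the Lemma and the equation $Lf=cf$,
$$
2J'(t)-cJ(t)=\int_{i\xi+\mathbb{R}^n}\frac{fLK_t-K_tLf}{A_m^2}\,dx
=\int_{i\xi+\mathbb{R}^n}\operatorname{div}\Big(\frac{f\nabla K_t-K_t\nabla f}{A_m^2}\Big)dx=0 .
$$
Thus $e^{-ct/2}J(t)$ is constant.

To find the constant we let $t\to0$. By \eqref{form},
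$$
K_t(x)=(2\pi t)^{-n/2}e^{-(x-z)^2/2t}\sum_{j=0}^{|m|}t^{|m|-j}P_j(x,z).
$$
Because $z$ lies on the contour, we can parametrise the contour by $x=z+\sqrt t\,y$ with $y\in\mathbb{R}^n$. This gives
$$
J(t)=\sum_{j=0}^{|m|}t^{|m|-j}\int_{\mathbb{R}^n}\frac{P_j(z+\sqrt t\,y,z)\,f(z+\sqrt t\,y)}{A_m(z+\sqrt t\,y)^2}\,d\gamma(y).
$$
By the first inequality in \eqref{bounds}, the fractions are bounded by $Ce^{C|y|}$ with $C$ independent of $t\in(0,1]$. By dominated convergence only the term $j=|m|$ survives, and
$$
\lim_{t\to0}J(t)=\frac{P_{|m|}(z,z)}{A_m(z)^2}f(z)=f(z).
$$
Therefore $J(t)=e^{ct/2}f(z)$ for all $t>0$. Setting $t=1$ proves the theorem. \qed

\section{Concluding remarks}

Corollary \ref{originCor} shows that the hypothesis $\phi(0,0)\neq0$ can be omitted from the integral representation of the canonical form on quasi-invariants \cite[Theorem 3.1]{FHV13} and from the construction of $\mathcal{A}$-Hermite polynomials in \cite{FHV21}. The explicit evaluation of $\phi(0,0)$ for particular arrangements is a separate question, for which we refer to \cite{FHV13}.

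The proof also applies to real locus configurations, that is, to real arrangements admitting a function $\psi$ that satisfies the weaker axioms of \cite{CFV99}. By Theorem 1.1 and the proof of Theorem 2.3 in that paper, $\phi=A_m(x)A_m(\lambda)\psi$ has the form \eqref{form} and satisfies $(L+V)\phi=\lambda^2\phi$, where
$$
V=A_m\Delta\big(A_m^{-1}\big)-\sum_{\alpha\in\mathcal{A}}\frac{m_\alpha(m_\alpha+1)(\alpha,\alpha)}{(\alpha,x)^2}.
$$
Multiplication by $V$ commutes with the factor $g$ in Lemma \ref{heatLemma} and cancels in the integration by parts. Hence Theorem \ref{mainThm} holds with $L+V$ in place of $L$, and \eqref{identity} is unchanged. The proof of Corollary \ref{originCor} does not carry over when $V\neq0$, since the constant function is then no longer an eigenfunction.

The assumption that the arrangement is real enters only through the lower bound in \eqref{bounds}. It would be interesting to know which cycles can replace $i\xi+\mathbb{R}^n$ for complex configurations.

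\end{document}
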